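\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{construct}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\sSet}{\mathbf{Set}_\Delta}
\newcommand{\qCat}{\mathrm{QCat}}
\newcommand{\Lali}{\mathbb{L}\mathrm{ali}}
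\newcommand{\Rali}{\mathbb{R}\mathrm{ali}}
\newcommand{\La}{\mathbb{L}\mathrm{a}}
\newcommand{\Cart}{\mathbb{C}\mathrm{art}}
\newcommand{\JLim}{J\text{-}\mathbb{L}\mathrm{im}}
\newcommand{\ELim}{\emptyset\text{-}\mathbb{L}\mathrm{im}}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\gl}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\title[A trichotomy for limits of lax morphisms]{A trichotomy for limits of $(\infty,1)$-categories with structure\\ and their lax morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko has shown that $(\infty,1)$-categories with limits, Cartesian fibrations, and adjunctions, taken with their lax morphisms, admit tight cosmological limits and rigged $n$-inserters, all inherited from left adjoint left inverses (lalis). We classify the flexible weighted limits that lift to each of these structures separately. Lalis, left adjoints, binary products, and Cartesian fibrations over any one base other than an $\infty$-groupoid all give the same class, whose members arise from Ko's limits by passing to a single loose retract. For limits of one fixed shape $J$ there are, up to Morita equivalence of weights, exactly three classes, according to whether $J$ is absolute, empty, or neither. We also show that lalis are closed under pulling back tight Cartesian fibrations along loose morphisms, which Ko left open.
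\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebras for a homotopy coherent monad on a quasi-category $A$ inherit the limits of $A$, whether or not the monad preserves them. This theorem of Riehl and Verity \cite{RV15} concerns a weighted limit of a diagram in which only some of the functors respect the structure. In dimension two, such limits were studied by Lack \cite{Lack} and then by Lack and Shulman \cite{LS}, who call the structure-preserving morphisms \emph{tight} and the general ones \emph{loose}. Lack and Shulman identified the weights whose limits lift to the algebras for all $2$-monads, and named them \emph{rigged}.

In \cite{Ko}, Ko carried this language over to $\infty$-cosmoi. The main theorem there \cite[Proposition 4.1.1, Theorem 4.1.7]{Ko} says that, for any $\infty$-cosmos $\K$, the enhanced simplicial category $\Lali(\K)$ of lali-isofibrations has tight cosmological limits and terminally rigged $n$-inserters. The same limits, and with them Eilenberg--Moore objects of loose monads, then exist for left adjoints, for Cartesian fibrations, and for $\infty$-categories with limits of a shape $J$. These structures form enhanced simplicial categories $\La(\K)$, $\Cart(\K)$, $\Cart(\K)_{/S}$ and $\JLim(\K)$. Related sufficient conditions appear in \cite{Lin} for partially lax limits, and in \cite{Ko26} for models of enhanced $2$-sketches.

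Two questions remain. The first is how far Ko's list is from being complete. The second, raised in \cite[Section 5]{Ko}, is whether a particular structure can have limits that $\Lali(\K)$ lacks. A characterisation in the style of \cite{LS} does not address the second question, because it quantifies over all structures at once. We shall fix one structure at a time.

We work with flexible weights, whose limits exist in every $\infty$-cosmos. A weight \emph{lifts} to one of the enhanced simplicial categories above if its limits exist there and are computed in the ambient $\infty$-cosmos. Iterating Ko's limits gives the \emph{cellular} weights. A weight is \emph{tightly generated} if every vertex is isomorphic to a loose image of a tight vertex, and \emph{tightly dominated} if every vertex is a retract of such an image. We call a tightly dominated weight \emph{rigged} if, up to equivalence, it is a retract of a cellular weight, with a tight section and a possibly loose retraction. Write $\qCat$ for the $\infty$-cosmos of quasi-categories.

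\begin{introthm}\label{A}
For a flexible enhanced weight $W$, the following are equivalent.
\begin{enumerate}
\item $W$ is rigged.
\item $W$ lifts to $\Lali(\K)$, $\La(\K)$, $\Cart(\K)$, $\Cart(\K)_{/S}$ and $\JLim(\K)$, for all $\K$, $S$ and $J$.
\item $\Lali(\qCat)$ admits $W$-weighted limits.
\item $W$ lifts to $\La(\qCat)$, or to $\Cart(\qCat)$, or to $\Cart(\qCat)_{/S}$ for a single quasi-category $S$ which is not a Kan complex.
\item $W$ lifts to quasi-categories with binary products.
\end{enumerate}
\end{introthm}

Our main result treats an arbitrary shape $J$. Call $J$ \emph{absolute} if its identity functor admits a cone. In that case every functor preserves $J$-shaped limits. A tightly dominated weight $W$ is obtained from its tightly generated part $W^\circ$ by adjoining retracts, so that the two are Morita equivalent. The \emph{weakly rigged} weights are described in Definition~\ref{def:weak}, again in terms of cells.

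\begin{introthm}\label{B}
Let $J$ be a simplicial set and $W$ a flexible enhanced weight. If $\JLim(\qCat)$ admits $W$-weighted limits, then $W$ lifts to $\JLim(\K)$ for every $\K$. Moreover:
\begin{enumerate}
\item If $J$ is absolute, these limits always exist.
\item If $J$ is empty, they exist if and only if $W$ is weakly rigged.
\item If $J$ is neither absolute nor empty, and $W$ is tightly generated, they exist if and only if $W$ is rigged.
\end{enumerate}
The three classes are distinct. For $J$ as in \textup{(3)} and arbitrary $W$, the idempotent complete quasi-categories with $J$-shaped limits admit $W$-weighted limits if and only if $W$ is tightly dominated and $W^\circ$ is rigged. This condition is also necessary for $\JLim(\qCat)$.
\end{introthm}

Thus a tightly generated weight that passes on pullbacks, or equalisers, or limits of towers, or homotopy fixed points for one non-trivial group, passes on all limits, right adjoints and Cartesian lifts, in every $\infty$-cosmos. A weight that passes on terminal objects need not do so.

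The passage to $W^\circ$ cannot be avoided. For $J$ as in (3), the class of weights for $\JLim(\qCat)$ lies between the rigged weights and the tightly dominated weights with $W^\circ$ rigged. Binary products attain the lower bound, towers attain the upper bound, and the two bounds differ. We do not locate every $J$ between them.

As a limit which might fail to exist in $\Lali(\K)$, Ko proposed the pullback of a tight Cartesian fibration along a loose $0$-arrow. It does exist.

\begin{introthm}\label{C}
The pullback of a tight Cartesian fibration along a loose $0$-arrow $A\rightsquigarrow C$ of $\Lali(\K)$ is a lali-isofibration, and its projection to $A$ is tight.
\end{introthm}

Our existence proofs build on the last-vertex argument of \cite[Proposition 5.17]{RV15} and the universal elements of Bourke and Lack \cite{BL}, as combined in \cite{Ko}. Tight generation is the homotopical form of the surjectivity condition of \cite{LS}, from which we also borrow the word ``rigged''. The converses rest on a construction which encodes any diagram of lalis as a diagram of Cartesian fibrations over the given base $S$, or of quasi-categories with limits of the given shape $J$. Since $\Lali(\K)=\Rali(\K^\co)^\co$, every result has a dual for ralis, right adjoints, coCartesian fibrations and colimits, with initial vertices in place of terminal ones.

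Section~\ref{sec:enh} fixes terminology and sets up the encoding. Section~\ref{sec:rigged} introduces cellular and rigged weights. In Section~\ref{sec:complete} we prove Theorem~\ref{A}, and Theorem~\ref{B} for non-empty shapes. Section~\ref{sec:not} treats terminal objects, gives the separating examples, and proves Theorem~\ref{C}.

\section{Enhanced simplicial categories}\label{sec:enh}

We follow \cite{RV22} for $\infty$-cosmoi, and write $\K^{\fib}$ for the $\infty$-cosmos of isofibrations of $\K$. Weak equivalences of simplicial sets are those of the Joyal model structure. Isomorphisms and retracts of vertices are taken in the homotopy category. We write $\I$ for the nerve of the free isomorphism and $\Sp$ for the quasi-category of spaces.

\subsection{Enhanced weights and their limits}

\begin{defi}[{\cite[Section 2.2]{Ko}}]
An \emph{enhanced simplicial category} is a simplicial category with a class of \emph{tight} $0$-arrows, containing the identities and closed under composition. General $0$-arrows are called \emph{loose}. A \emph{diagram} $\D\to\bbA$ is a simplicial functor preserving tightness, with $\D$ small.

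An \emph{enhanced weight} is a simplicial functor $W\colon\D\to\sSet$ with a set of \emph{tight} vertices in each $W(d)$, stable under the tight $0$-arrows of $\D$. A \emph{$W$-weighted limit} of a diagram $F$ is a simplicially enriched limit $\{W,F\}$ whose projections at the tight vertices are tight and jointly reflect tightness.
\end{defi}

We refer to the projections at tight vertices as the \emph{distinguished projections}.

\begin{example}\label{eg:list}
Each of the following is a full simplicial sub-category of an \emph{ambient} $\infty$-cosmos, with the indicated tight $0$-arrows.
\begin{itemize}
\item $\La(\K)\subset\K^{\fib}$ consists of the isofibrations with a right adjoint. A square is tight if its mate is invertible.
\item $\Lali(\K)\subset\K^{\fib}$ consists of those for which the counit is invertible, with the same notion of tightness.
\item $\Cart(\K)\subset\K^{\fib}$ and $\Cart(\K)_{/S}\subset\K_{/S}$ consist of the Cartesian fibrations. The tight $0$-arrows are the Cartesian functors.
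\item $\JLim(\K)\subset\K$ consists of the $\infty$-categories with $J$-shaped limits. The tight $0$-arrows are those preserving these limits.
\end{itemize}
\end{example}

A weight is \emph{flexible} if it is a cell complex for the maps $\D(d,-)\times\partial\Delta^n\to\D(d,-)\times\Delta^n$. Flexible weighted limits exist in every $\infty$-cosmos \cite[Proposition 6.2.8]{RV22}.

\begin{defi}
Let $\bbA$ be as in Example~\ref{eg:list}. A flexible enhanced weight $W$ \emph{lifts to} $\bbA$ if, for each diagram $F\colon\D\to\bbA$, the limit $\{W,F\}$ in the ambient $\infty$-cosmos lies in $\bbA$ and is a $W$-weighted limit there.
\end{defi}

The inclusion $\JLim(\qCat)\subset\qCat$ is represented by $\Delta^0$, and so preserves all limits. Hence $W$ lifts to $\JLim(\qCat)$ as soon as $W$-weighted limits exist there.

Flexible weights are cofibrant in the projective model structure on $[\D,\sSet]$, which is enriched over the Joyal model structure; see \cite[Section 2.3]{BL}. For a diagram $F$ of quasi-categories, the vertices of $\{W,F\}$ are the natural maps $W\to F$, which we call \emph{cones}. We shall use the following consequences without comment. If $W$ is cofibrant, then $\{W,-\}$ takes pointwise isofibrations, trivial fibrations and equivalences to maps of the same kind. It also preserves full faithfulness, as one sees by factoring through the essential images. The functor $\{-,F\}$ takes weak equivalences between cofibrant weights to equivalences.

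A natural map between enhanced weights is \emph{tight} if it sends each tight vertex to a vertex isomorphic to a tight one. It is an \emph{equivalence} if, in addition, it is a pointwise weak equivalence and reaches every tight vertex, up to isomorphism, from a tight vertex. The structures in Example~\ref{eg:list} are invariant under equivalence, so equivalent flexible weights lift to the same $\bbA$. By filling inner horns, every flexible $W$ admits an equivalence $W\to\widehat W$ to a flexible weight which is \emph{fibrant}, that is, valued in quasi-categories.

\begin{defi}
A vertex of $W(d)$ is \emph{generated} if it is isomorphic to $W(f)x$ for a tight vertex $x$ and a loose $0$-arrow $f$. We call $W$ \emph{tightly generated} if all vertices are generated, and \emph{tightly dominated} if every vertex is a retract of a generated one.

The generated vertices span a full sub-weight of $\widehat W$. Choose a pointwise trivial fibration from a flexible weight $W^\circ$ to this sub-weight, and call a vertex of $W^\circ$ tight if its image is tight. We call $W^\circ$ the \emph{tightly generated part} of $W$.
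\end{defi}

The weight $W^\circ$ is fibrant and tightly generated. The map $W^\circ\to\widehat W$ is pointwise fully faithful, and is an equivalence when $W$ is tightly generated.

\begin{lemma}\label{lem:detect}
Let $W$ be flexible and tightly dominated, and let $F$ be a diagram of quasi-categories.
\begin{enumerate}
\item An arrow of $\{W,F\}$ which is invertible at all tight vertices is invertible.
\item Let $F'\to F$ be pointwise fully faithful, and let $\alpha\colon W\to F$ send the tight vertices into the essential image. If $W$ is tightly generated, or if the essential image is closed under retracts, then $\alpha$ lands in the essential image. It is then isomorphic to the image of a cone $W\to F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Isomorphisms are stable under functors and retracts, so the arrow is invertible at every vertex. The map $F^{\I}\to F^{\Delta^1}$ is a pointwise trivial fibration onto the full sub-diagram of invertible arrows. Since $W$ is cofibrant, the arrow extends over $\I$.

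(2) The essential images form a sub-diagram, which gives the first claim. The map from $F'$ to this sub-diagram is a pointwise equivalence, which gives the second.
\end{proof}

\subsection{Universal elements}

Let $p\colon E\fib B$ be an isofibration of quasi-categories. Following \cite[Definition 5.4]{BL}, a vertex $e$ of $E$ is \emph{universal} if every lifting problem of $\partial\Delta^n\subset\Delta^n$ against $p$, with $n\geq1$ and last vertex $e$, has a solution. This says that the right fibration $E_{/e}\to E\times_BB_{/pe}$ is trivial, or equivalently that
\[\Map_E(e',e)\longrightarrow\Map_B(pe',pe)\]
is an equivalence for every $e'$. So universal elements are closed under isomorphisms and retracts. Every vertex in the fibre of a universal element maps to it over the identity, and an arrow between universal elements is invertible if its image in $B$ is.

\begin{pro}[{\cite[Proposition 5.5]{BL}}]\label{pro:BL}
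An isofibration of quasi-categories is a lali if and only if there is a universal element over every vertex of its codomain. A square between lalis is tight if and only if it preserves universal elements.
\end{pro}

The next two lemmas isolate the passage from $\qCat$ to $\K$ used in \cite[Theorem 4.1.7]{Ko}.

\begin{lemma}\label{lem:rep}
An isofibration $p\colon E\fib B$ of $\K$ is a lali if and only if each $\K(Y,p)$ is a lali and precomposition with each $Y'\to Y$ preserves universal elements. In that case its right adjoint can be chosen to be a section. A square between lalis is tight if and only if its image under every $\K(Y,-)$ is tight.
\end{lemma}

\begin{proof}
If $p\dashv r$ with invertible counit, then $\K(Y,p)$ is a lali, and its universal elements are the $e$ with invertible unit $e\Rightarrow rpe$. These are stable under precomposition. Conversely, choose a universal $r\colon B\to E$ over $\id_B$. Every $rb$ is then universal, so $p$ induces a bijection between $2$-cells $e\Rightarrow rb$ and $pe\Rightarrow b$. Hence $p\dashv r$ with identity counit \cite[Lemma 2.3.7]{RV22}. Finally, the mate of a square is invertible exactly when the square carries $r$ to a universal element, and every universal element is isomorphic to some $rb$.
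\end{proof}

\begin{lemma}\label{lem:allK}
If $W$ lifts to $\Lali(\qCat)$, then it lifts to $\Lali(\K)$ for every $\K$. The same holds for $\JLim$.
\end{lemma}

\begin{proof}
An object $A$ has $J$-shaped limits exactly when $A^{J^\triangleleft}\fib A^J$ is a lali, and similarly for tightness \cite[Corollary 4.3.5, Proposition 6.3.13]{RV22}. So Lemma~\ref{lem:rep} applies in both cases. Each $\K(Y,\{W,F\})\cong\{W,\K(Y,F)\}$ has the structure in question. The precomposition maps between these objects are tight, because their composites with the distinguished projections are. Thus $\{W,F\}$ has the structure. The assertions about its projections can be checked after applying each $\K(Y,-)$, where they hold by assumption.
\end{proof}

\subsection{Collages and double duals}

We need constructions which are strictly functorial in loose $0$-arrows.

\begin{construct}\label{con:collage}
Let $p\colon E\fib B$ be an isofibration of quasi-categories. A simplex of $M(p)$ is a simplex of $\Delta^1\times B$ together with a lift to $E$ of its face over $0$. Define $M'(p)$ likewise, using the face over $1$. These are the relative joins $E\star_BB$ and $B\star_BE$ of \cite[Tag 0242]{Ker}. Their projections to $\Delta^1\times B$ are isofibrations: in an inner horn problem, the face to be lifted is either the whole simplex or part of the horn. Since $M(p)\times K\cong M(p\times K)$, and likewise for $M'$, both are simplicial functors of $p$.

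The map $M(p)\to\Delta^1$ is the coCartesian fibration associated with $p$ \cite[Tag 024J]{Ker}, so that $\Map_{M(p)}(e,b)\simeq\Map_B(pe,b)$. Dually, $\Map_{M'(p)}(b,e)\simeq\Map_B(b,pe)$.

Suppose that $p$ is a lali. Then $M(p)\to\Delta^1$ is also a Cartesian fibration. An arrow $e\to b$ is Cartesian exactly when $e$ is universal and $pe\to b$ is invertible. Given a functor of quasi-categories $\chi\colon T\to\Delta^1$, put
\[\gl{T}{p}:=T\times_{\Delta^1}M(p).\]
This is a Cartesian fibration over $T$, with fibre $E$ where $\chi=0$ and fibre $B$ where $\chi=1$. It is a simplicial functor of $p$, and tight squares induce Cartesian functors.
\end{construct}

\begin{lemma}\label{lem:glim}
Let $p\colon E\fib B$ be a lali, and suppose that $T$, $E$ and $B$ have $J$-shaped limits. Then so does $\gl Tp$. The limit of a diagram is found by taking the limit $t$ of its image in $T$, pulling the diagram back to the fibre over $t$, and taking the limit there. Consequently, a tight square whose components preserve $J$-shaped limits induces a functor which preserves them.
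\end{lemma}

\begin{proof}
The pullback functors between the fibres are identities or the right adjoint of $p$, so they preserve limits. The statement is then the usual description of limits in a Cartesian fibration, dual to \cite[Propositions 4.3.1.5, 4.3.1.9 and 4.3.1.10]{HTT}.
\end{proof}

\begin{construct}
Let $\C\subset\Sp$ be a small full sub-category, containing the finite sets and closed under retracts. Put $E^*:=\Fun(E,\C)$. Then $E\mapsto E^{**}$ is a simplicial endofunctor of $\qCat$, and evaluation is a simplicially natural map $\iota\colon E\to E^{**}$.

We always take $\C$ \emph{large enough}. This means that, up to equivalence, it contains the small set of spaces under discussion and is closed under the small set of shapes of limits and colimits that we name.
\end{construct}

\begin{lemma}\label{lem:dual}\leavevmode
\begin{enumerate}
\item The functor $(-)^{**}$ preserves lali-isofibrations and tight squares, and $\iota\colon p\to p^{**}$ is tight.
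\item If $\C$ contains the mapping spaces of $E$, then $\iota\colon E\to E^{**}$ is fully faithful.
\item Limits of any shape under which $\C$ is closed exist in $E^{**}$ and are preserved by every $f^{**}$. They also exist in $\{W,F^{**}\}$ and are preserved by all projections.
\item If $i\colon E'\to E$ is fully faithful and every object of $E$ is a retract of one in its image, then $i^*$ and $i^{**}$ are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A lali-isofibration $p$ has a section, so $p^*$ is a monomorphism and $p^{**}$ is an isofibration. Simplicial functors preserve adjunctions and mates, and $\iota$ commutes with right adjoints, units and counits by naturality.

(2) The functor $\iota e$ is corepresented by the object $\Map_E(e,-)$ of $E^*$. Apply the Yoneda lemma.

(3) These limits are pointwise. For the last claim, $\{W,F^{**}\}$ is the quasi-category of functors from the coend $\int^dW(d)\times F(d)^*$ to $\C$, and the projections are restrictions.

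(4) The functor $i$ induces an equivalence of idempotent completions, and $\C$ is idempotent complete; see \cite[Proposition 5.1.4.9]{HTT}.
\end{proof}

\section{Rigged weights}\label{sec:rigged}

\subsection{Cellular weights}

\begin{defi}\label{def:cell}
To \emph{attach a rigged cell} to an enhanced weight $Z$ is to push out $\D(d,-)\times K\to\D(d,-)\times L$ along the map classified by some $K\to Z(d)$, in one of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $K\subset L$ is $\emptyset\subset\Delta^0$.
\item $K\subset L$ is $\partial\Delta^n\subset\Delta^n$ with $n\geq1$, and the last vertex is sent to a tight vertex.
\item $K\subset L$ is an inner horn inclusion or $\{0\}\subset\I$.
\end{enumerate}
In case (a), the new vertex and its images under tight $0$-arrows are declared tight. No other new vertex is tight. A \emph{cellular extension} is a countable composite of maps, each of which attaches a set of rigged cells. A weight $X$ is \emph{cellular} if $\emptyset\to X$ is a cellular extension.
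\end{defi}

On limits, (a) forms a product, (b) forms a terminally rigged $n$-inserter, and (c) replaces the limit by an equivalent object. So the cellular weights describe iterates of Ko's limits. They are flexible and tightly generated.

Let $p\colon E\fib B$ be a diagram in $\Lali(\qCat)$. We call a cone $W\to E$ \emph{$\tau$-universal} if it sends every tight vertex to a universal element.

\begin{lemma}\label{lem:cell}
Let $p\colon E\fib B$ be a diagram in $\Lali(\qCat)$.
\begin{enumerate}
\item Let $Z\to X$ be a cellular extension and $\beta\colon X\to B$ a cone. Every $\tau$-universal lift of $\beta|_Z$ extends to a $\tau$-universal lift of $\beta$.
\item If $X$ is cellular, every $\tau$-universal cone $X\to E$ is a universal element for $\{X,p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We extend over each cell. In case (a) we choose a universal element; its images under tight $0$-arrows are universal by Proposition~\ref{pro:BL}. In case (b) we use the universality of the last vertex. In case (c) we use that $p(d)$ is an isofibration.

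(2) A lifting problem for $\partial\Delta^m\subset\Delta^m$, with $m\geq1$, asks us to extend a map $X\times\partial\Delta^m\to E$ to $X\times\Delta^m$ over $B$. For each cell $K\subset L$, this is a lifting problem of
\[K\times\Delta^m\cup L\times\partial\Delta^m\subset L\times\Delta^m\]
against some $p(d)$. In case (c), this inclusion is a trivial cofibration. Otherwise $L=\Delta^n$ with $n\geq0$, and the missing non-degenerate simplices are those which surject onto both factors. Each has positive dimension and last vertex $(n,m)$, which is sent to a universal element. We fill them in order of dimension.
\end{proof}

\begin{lemma}\label{lem:res}
Let $Z$ be an enhanced weight and $B$ a diagram of quasi-categories. Every map $Z\to B$ factors as a cellular extension $Z\to X$ followed by a diagram $X\fib B$ in $\Lali(\qCat)$, whose universal elements are exactly the vertices isomorphic to tight ones.
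\end{lemma}

\begin{proof}
First attach a cell of type (a) over every vertex of every $B(d)$. Then, countably many times, attach a cell for every lifting problem of type (b) or (c). Each $K$ is finite, so in the colimit all such problems have solutions. Thus $X\to B$ is a pointwise isofibration of quasi-categories, its tight vertices are universal, and every fibre contains one. Any universal element is isomorphic to a tight vertex in its fibre, so tight $0$-arrows preserve universal elements. Now apply Proposition~\ref{pro:BL}.
\end{proof}

When $Z=\emptyset$, we call $X\fib B$ a \emph{resolution} of $B$.

\subsection{Loose retracts of cellular weights}

\begin{defi}\label{def:rigged}
A flexible enhanced weight $W$ is \emph{rigged} if it is tightly dominated and there are natural maps
\[W\xrightarrow{\ s\ }X\xrightarrow{\ q\ }W'\]
such that $X$ is cellular, $s$ is tight, and $qs$ is a pointwise weak equivalence. No tightness is required of $q$.
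\end{defi}

Every cellular weight is rigged. The converses in Section~\ref{sec:complete} verify the two parts of the definition by means of the next two lemmas.

\begin{lemma}\label{lem:crit}
Let $W$ be flexible and tightly dominated. Let $\beta\colon W\to\widehat W$ be a fibrant replacement and $q\colon X\fib\widehat W$ a resolution. If there are a $\tau$-universal cone $s\colon W\to X$ and an arrow $qs\to\beta$ which is invertible at all tight vertices, then $W$ is rigged.
\end{lemma}

\begin{proof}
The map $s$ is tight by Lemma~\ref{lem:res}. By Lemma~\ref{lem:detect}, $qs$ is isomorphic to $\beta$, and so is a pointwise weak equivalence.
\end{proof}

\begin{lemma}\label{lem:undominated}
Suppose that a vertex $w$ of $W(d)$ is not a retract of a generated vertex. Put $G(c):=\Fun(\D(c,d),\C)$, with $\C$ large enough. Then $\{W,G\}\cong\Fun(W(d),\C)$ has a non-terminal object $z$ which every distinguished projection sends to a terminal object.
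\end{lemma}

\begin{proof}
The isomorphism is the Yoneda lemma. Under it, the projection at $x\in W(c)$ is restriction along the map $\D(c,d)\to W(d)$, $f\mapsto W(f)x$. For a vertex $v$ of $W(d)$, take the set of morphisms $w\to v$ in the homotopy category, add a base point, and identify with the base point every morphism that factors through a generated vertex. This defines a set-valued functor $z$. It is a singleton at generated vertices, whereas $\id_w$ differs from the base point of $z(w)$.
\end{proof}

Note that $G(c)$ and $\{W,G\}$ have all the limits under which $\C$ is closed, and that every $G(f)$ preserves them.

\section{Completeness results and their converses}\label{sec:complete}

Throughout this section, $W$ is a flexible enhanced weight on $\D$.

\subsection{\texorpdfstring{$\Lali(\K)$}{Lali(K)}}

\begin{pro}\label{pro:exist}
Let $W$ be rigged and let $p\colon E\fib B$ be a diagram in $\Lali(\qCat)$. Then $\{W,p\}$ is a lali, and its universal elements are exactly the $\tau$-universal cones.
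\end{pro}

\begin{proof}
Take $s$ and $q$ as in Definition~\ref{def:rigged}. Factoring $q$ as a cofibration followed by a trivial fibration, we may assume that $W'$ is cofibrant. Then restriction along $qs$ is an equivalence $\{W',F\}\to\{W,F\}$ for $F=E$ and $F=B$.

Any cone $\beta\colon W\to B$ is isomorphic to some $\beta'qs$. By Lemma~\ref{lem:cell}, $\beta'q$ has a $\tau$-universal lift, and its restriction along $s$ is a $\tau$-universal lift of $\beta'qs$. As $\{W,p\}$ is an isofibration, $\beta$ also has a $\tau$-universal lift.

Next we show that a $\tau$-universal cone $\alpha\colon W\to E$ is universal. We may assume that $\alpha=\alpha'qs$. Let $\xi\colon X\to E$ be a $\tau$-universal lift of $p\alpha'q$. It is universal by Lemma~\ref{lem:cell}, so there is an arrow $\eta\colon\alpha'q\to\xi$ over the identity. At each tight vertex, $\eta s\colon\alpha\to\xi s$ is an arrow between universal elements over an identity. Hence $\eta s$ is invertible by Lemma~\ref{lem:detect}. For any $\gamma\colon W'\to E$, consider the homotopy commutative diagram
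\[
\begin{tikzcd}
\Map(\gamma,\alpha')\ar[r,"\eta_*q^*"]\ar[d]&\Map(\gamma q,\xi)\ar[r,"s^*"]\ar[d,"\simeq"]&\Map(\gamma qs,\xi s)\ar[d]\\
\Map(p\gamma,p\alpha')\ar[r,"q^*"']&\Map(p\gamma q,p\xi)\ar[r,"s^*"']&\Map(p\gamma qs,p\xi s).
\end{tikzcd}
\]
Both horizontal composites are equivalences. So the right vertical map is a retract of the middle one in the homotopy category, and is an equivalence. Every cone $W\to E$ is isomorphic to some $\gamma qs$, so $\xi s\cong\alpha$ is universal.

By Proposition~\ref{pro:BL}, $\{W,p\}$ is a lali. Each of its universal elements is isomorphic to a $\tau$-universal cone in the same fibre, and so is $\tau$-universal.
\end{proof}

\begin{theorem}\label{thm:Lali}
The following are equivalent.
\begin{enumerate}
\item $W$ is rigged.
\item $W$ lifts to $\Lali(\K)$ for every $\infty$-cosmos $\K$.
\item $\Lali(\qCat)$ admits $W$-weighted limits.
\end{enumerate}
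In particular, being rigged is invariant under equivalence of flexible enhanced weights.
\end{theorem}

\begin{proof}
By Propositions~\ref{pro:exist} and~\ref{pro:BL}, a rigged weight lifts to $\Lali(\qCat)$. So (1) implies (2) by Lemma~\ref{lem:allK}. Clearly (2) implies (3).

Assume (3). If $W$ is not tightly dominated, take $G$ and $z$ from Lemma~\ref{lem:undominated}. The ambient limit of the diagram $G\fib\Delta^0$ is a lali, so it is also the limit in $\Lali(\qCat)$. The object $z$ defines a $0$-arrow into it from $\id_{\Delta^0}$. This $0$-arrow is not tight, but its composites with the distinguished projections are, a contradiction. So $W$ is tightly dominated.

Take $\beta$ and $q\colon X\fib\widehat W$ as in Lemma~\ref{lem:crit}, and consider $q'\colon M'(q)\fib\widehat W$. By the description of the mapping spaces in Construction~\ref{con:collage}, the universal elements for $q$ remain universal for $q'$. So $q'$ is a diagram in $\Lali(\qCat)$ with the same universal elements as $q$. It has a natural section $l$, the inclusion of the part over $0\in\Delta^1$.

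Let $L_1\fib L_0$ be the limit of $q'$ in $\Lali(\qCat)$. Mapping out of $\id_{\Delta^0}$ shows that $L_1\cong\{W,M'(q)\}$, and the limit cone factors $\{W,q'\}$ through $L_0$. Let $s\in L_1$ be a universal element with the same image in $L_0$ as $l\beta$. Then $q's=\beta$, and $s$ is $\tau$-universal because the distinguished projections are tight. Since $X\subset M'(q)$ is full and closed under retracts, $s$ lands in $X$ by Lemma~\ref{lem:detect}. Now Lemma~\ref{lem:crit} applies.
\end{proof}

For shapes in which only the identities are tight, we can dispense with the loose retraction.

\begin{pro}\label{pro:inchordate}
Suppose that the only tight $0$-arrows of $\D$ are the identities. If $W$ is fibrant, tightly generated and rigged, then there are a cellular weight $X$ and tight maps $s\colon W\to X$ and $q\colon X\to W$ with $qs\cong\id$.
\end{pro}

\begin{proof}
Build $q\colon X\to W$ as in Lemma~\ref{lem:res}, but attach cells of type (a) only over the tight vertices. Then $q$ is tight, and each tight vertex $x$ has a tight universal lift $\tilde x$. Let $\C$ be closed under the colimits needed for left Kan extension along each $q(d)$. Precomposition with this Kan extension is right adjoint to $q(d)^{**}$. As $(\tilde x,\id_x)$ is terminal in $q\downarrow x$, the identity $q^{**}\iota\tilde x\to\iota x$ is a counit.

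The codomain projection $q^{**}\downarrow W^{**}\fib W^{**}$ is therefore pointwise a lali, with the counits as its universal elements. It is a diagram in $\Lali(\qCat)$, since there is no tightness to check. Proposition~\ref{pro:exist} gives a cone $\alpha\colon W\to X^{**}$ and an arrow $q^{**}\alpha\to\iota$ which is a counit at each tight vertex $x$. So this arrow is invertible at $x$, and $\alpha(x)\cong\iota\tilde x$. By Lemmas~\ref{lem:detect} and~\ref{lem:dual}, we have $\alpha\cong\iota s$ for a tight map $s$ with $qs\cong\id$.
\end{proof}

\begin{example}
The hypothesis on $\D$ is needed. Let $\D$ be generated by $m\colon c\to c'$, $n\colon c'\to c$ and $g\colon c\to d$, subject to $nm=\id$, with $gn$ as the only non-identity tight arrow. Let $W=\D(c,-)$, with tight vertices $\id_c$ and $g$. In a diagram of lalis of quasi-categories, let $e$ be universal at $c$, and let $e'$ be universal in the fibre of $me$. Then $e$ is a retract of $ne'$, so $ge$ is a retract of the universal element $gne'$. Thus $g$ always acts tightly, and $W$ is rigged by Theorem~\ref{thm:Lali}.

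Suppose that $s$ and $q$ existed as in Proposition~\ref{pro:inchordate}. Then $X(c')$ would have no tight vertex. Let $E(c)=E(c')=\Delta^0$ and $E(d)=\Delta^1$, with $g$ picking out $0$. Induction over the cells gives a cone $X\to E$ sending tight vertices to terminal objects. Its restriction along $s$ would send $g$ to $1$, contrary to naturality.
\end{example}

\subsection{\texorpdfstring{$\La(\K)$, $\Cart(\K)$ and $\Cart(\K)_{/S}$}{La(K), Cart(K) and Cart(K)/S}}

Existence passes from lalis to the other structures as in \cite[Section 4.3]{Ko}.

\begin{theorem}\label{thm:transfer}
A rigged weight lifts to $\La(\K)$, $\Cart(\K)$, $\Cart(\K)_{/S}$ and $\JLim(\K)$, for all $\K$, $S$ and $J$.
\end{theorem}

\begin{proof}
The enhanced simplicial categories $\La(\K)$, $\Cart(\K)$ and $\JLim(\K)$ are the inverse images of $\Lali(\K)$ under the simplicial functors
\[(p\colon E\fib B)\mapsto(p\downarrow B\fib B),\qquad (p\colon E\fib B)\mapsto(E^{\Delta^1}\fib B\downarrow p),\qquad A\mapsto(A^{J^\triangleleft}\fib A^J),\]
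respectively; see \cite[Propositions 6.3.13 and 6.3.14]{RV22} and \cite[Section 4.3]{Ko}. These functors are built from limits, so they commute with $\{W,-\}$. The claim for these three follows from Theorem~\ref{thm:Lali}.

Any weight that lifts to $\Cart(\K)$ also lifts to $\Cart(\K)_{/S}$. Indeed, regard a diagram $E\fib S$ as a diagram in $\Cart(\K)$ with constant base. Its limit in $\K_{/S}$ is the pullback of $\{W,E\}\fib\{W,S\}$ along the diagonal $S\to\{W,S\}$. A pullback of a Cartesian fibration is a Cartesian fibration, in which a transformation is Cartesian exactly when its image is \cite[Section 5.2]{RV22}. So the distinguished projections are still Cartesian functors and still jointly reflect Cartesian functors.
\end{proof}

If $S$ is a Kan complex, then all isofibrations over $S$ and all functors between them are Cartesian, so every flexible weight lifts to $\Cart(\qCat)_{/S}$. Every other base detects the rigged weights.

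\begin{theorem}\label{thm:Cart}
If $W$ lifts to $\La(\qCat)$, or to $\Cart(\qCat)$, or to $\Cart(\qCat)_{/S}$ for one quasi-category $S$ which is not a Kan complex, then $W$ is rigged.
\end{theorem}

\begin{proof}
Let $\beta\colon W\to\widehat W$ be a fibrant replacement and $q\colon X\fib\widehat W$ a resolution.

Suppose that $W$ lifts to $\La(\qCat)$. The diagram $G\fib\Delta^0$ shows, as before, that $W$ is tightly dominated. Let $qs\to\beta$ be the counit of the left adjoint $\{W,q\}$ at $\beta$. At a tight vertex $x$ it is a counit of a lali, so it is invertible there and $s(x)$ is universal. Lemma~\ref{lem:crit} applies.

By the previous proof, the case of $\Cart(\qCat)$ reduces to that of $\Cart(\qCat)_{/\Delta^1}$. So suppose that $W$ lifts to $\Cart(\qCat)_{/S}$. A category in which every arrow has a section is a groupoid. Hence $S$ has an arrow $u\colon a\to b$ with no section in the homotopy category. Put $T:=S_{/b}$. Define $\chi\colon T\to\Delta^1$ to be $1$ on the arrows that have a section and $0$ on the others. This is a functor, since $g'$ has a section whenever some composite $g'h$ does. It sends the canonical arrow $\tilde u\colon u\to\id_b$ over $u$ to $0\to1$.

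As $T\to S$ is a right fibration, $p\mapsto(\gl Tp\to S)$ takes diagrams in $\Lali(\qCat)$ to diagrams in $\Cart(\qCat)_{/S}$. An arrow of $\gl Tp$ is Cartesian over $S$ exactly when its component in $M(p)$ is Cartesian over $\Delta^1$. Write $L(p)\fib S$ for the $W$-weighted limit of $\gl Tp$.

Suppose that $W$ is not tightly dominated. Take $G$ and $z$ from Lemma~\ref{lem:undominated}, and let $p$ be $G\fib\Delta^0$. Each object $y$ of $\{W,G\}$ induces a functor $\bar y\colon T=\gl T{\id_{\Delta^0}}\to L(p)$ over $S$. If $y$ is $z$ or the terminal object $1$, then the composites of $\bar y$ with the distinguished projections are Cartesian functors. So $\bar z$ and $\bar1$ are Cartesian functors, and both send $\tilde u$ to a Cartesian arrow. The arrow $z\to1$ induces a transformation $\bar z\Rightarrow\bar1$ over $S$ which is the identity at $\id_b$. It is therefore invertible at $u$. But its component at $u$ is $z\to1$, a contradiction.

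Finally, consider the object $(\id_b,\beta)$ of $L(q)$, and choose a Cartesian arrow $(\xi,s)\to(\id_b,\beta)$ over $u$. For each vertex $w$, the arrow $\xi(w)\to\id_b$ of $T$ lies over $u$, so $\xi(w)\cong u$ and $\chi\xi(w)=0$. Thus $s$ is a cone $W\to X$. Projecting along $M(q)\to\widehat W$ gives an arrow $qs\to\beta$. At a tight vertex $x$, the arrow $s(x)\to\beta(x)$ of $M(q)$ is Cartesian. So $s(x)$ is universal and $qs(x)\to\beta(x)$ is invertible. By Lemma~\ref{lem:crit}, $W$ is rigged.
\end{proof}

\subsection{\texorpdfstring{$\JLim(\K)$}{J-Lim(K)}}

Replacing $J$ by a weakly equivalent quasi-category does not change $\JLim(\K)$, so we assume that $J$ is a quasi-category. It is \emph{absolute} if there is a natural transformation from a constant functor to $\id_J$. The first part of the next lemma is a form of the classical theory of absolute limits \cite{Pare}.

\begin{lemma}\label{lem:absolute}\leavevmode
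\begin{enumerate}
\item If $J$ is absolute, then every $0$-arrow of $\JLim(\K)$ is tight, and every flexible enhanced weight lifts to $\JLim(\K)$.
\item If $J$ is not absolute, then there are an idempotent complete quasi-category $A$ with $J$-shaped limits, a diagram $a\colon J\to A$, and a functor $\chi\colon A\to\Delta^1$, such that $\chi(a_j)=1$ for all $j$ and $\chi(\lim a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\kappa$ be a cone from $j_0$ to $\id_J$, and write a subscript $0$ for evaluation at $j_0$. We work in the homotopy $2$-category. For a family of diagrams $x\colon Y\to E^J$, the interchange law shows that every cone $\theta\colon\Delta y\Rightarrow x$ equals $x\kappa\cdot\Delta\theta_0$. Let $\pi\colon\Delta l\Rightarrow x$ be a limit cone, and let $i\colon x_0\Rightarrow l$ satisfy $\pi\cdot\Delta i=x\kappa$. Then $i\cdot\pi_0=\id$. For any $\infty$-functor $g$, a cone $\theta$ over $gx$ factors through $g\pi$ by way of $gi\cdot\theta_0$. The factorisation is unique because $gi\cdot g\pi_0=\id$. So $g\pi$ is a limit cone. The second claim now follows from the closure of $\infty$-categories with $J$-shaped limits under flexible limits of limit-preserving functors \cite[Proposition 6.3.13]{RV22}.

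(2) Let $a\colon J\to\Fun(J,\Sp)^\op$ be the Yoneda embedding. Let $A$ be a small model for the closure of its image under $J$-shaped limits and retracts. Put $\chi(y)=0$ if $y$ admits an arrow to $\lim a$, and $\chi(y)=1$ otherwise. This is a functor. An arrow $a_j\to\lim a$ would give a cone from $j$ to $\id_J$, so $\chi(a_j)=1$.
\end{proof}

For non-absolute $J$, we fix such $A$, $a$ and $\chi$. The point of $\gl Ap$ is that taking a $J$-shaped limit over $a$ computes the right adjoint of $p$.

\begin{lemma}\label{lem:key}
Let $J$ be non-absolute and $W$ tightly dominated. Let $p\colon E\fib B$ be a diagram in $\Lali(\qCat)$ such that $E$ and $B$ are diagrams in $\JLim(\qCat)$. Suppose that $\{W,\gl Ap\}$ has $J$-shaped limits, preserved by the distinguished projections. Let $\beta$ be the limit of a diagram $\gamma\colon J\to\{W,B\}$, also preserved by the distinguished projections. Then $\beta\cong p\alpha$ for a $\tau$-universal cone $\alpha\colon W\to E$.
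\end{lemma}

\begin{proof}
Regard each $a_j$ as a constant cone. Since $\chi(a_j)=1$, the pair $(a,\gamma)$ is a diagram $J\to\{W,\gl Ap\}$. Let $(\xi,\alpha)$ be its limit, and write $r$ for the pointwise right adjoints of $p$. At a tight vertex $x$, Lemma~\ref{lem:glim} gives
\[\xi(x)\cong\lim a,\qquad\alpha(x)\cong\lim_jr\gamma_j(x)\cong r\beta(x).\]
The part $E$ of $M(p)$ is full and closed under retracts. So $\alpha$ lands in $E$ by Lemma~\ref{lem:detect}, and it is $\tau$-universal. Projecting the limit cone along $M(p)\to B$ gives a cone from $p\alpha$ to $\gamma$, hence an arrow $p\alpha\to\beta$. At $x$ this is the counit $pr\beta(x)\to\beta(x)$, which is invertible. By Lemma~\ref{lem:detect} again, $p\alpha\cong\beta$.
\end{proof}

Let $\Idem\subset\Ret$ be the nerves of the free idempotent and the free split idempotent. Recall that a quasi-category $E$ is idempotent complete exactly when it has $\Idem$-shaped limits, or equivalently when $E^{\Ret}\to E^{\Idem}$ is a trivial fibration \cite[Section 4.4.5]{HTT}. Let $\JLim^\natural$ be the full enhanced sub-category of $\JLim(\qCat)$ on the idempotent complete objects. It contains $\Delta^0$, so its limits too are computed in $\qCat$.

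\begin{theorem}\label{thm:JLim}
Let $J$ be neither empty nor absolute, and consider the following statements.
\begin{enumerate}
\item $W$ is rigged.
\item $W$ lifts to $\JLim(\K)$ for every $\K$.
\item $\JLim(\qCat)$ admits $W$-weighted limits.
\item $\JLim^\natural$ admits $W$-weighted limits.
\item $W$ is tightly dominated and $W^\circ$ is rigged.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$. If $W$ is tightly generated, all five are equivalent. If $J=\partial\Delta^1$, then \textup{(1)}, \textup{(2)} and \textup{(3)} are equivalent for every $W$.
\end{theorem}

\begin{proof}
We may assume that $W$ is fibrant. Write $i\colon W^\circ\to W$ for the canonical map. Theorem~\ref{thm:transfer} gives $(1)\Rightarrow(2)$, and Lemma~\ref{lem:allK} gives $(2)\Leftrightarrow(3)$. Since $\{W,-\}$ preserves powers and trivial fibrations, it preserves idempotent completeness, whence $(3)\Rightarrow(4)$. If $W$ is tightly generated, then $i$ is an equivalence, whence $(5)\Rightarrow(1)$.

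\smallskip
\emph{\textup{(4)} implies that $W$ is tightly dominated.} Otherwise, take $G$ and $z$ from Lemma~\ref{lem:undominated}, with $\C$ closed under $J$-shaped limits. Then $G$ is a diagram in $\JLim^\natural$. Compose $\chi\colon A\to\Delta^1$ with the functor $\Delta^1\to\{W,G\}$ picking out $z\to1$. After any distinguished projection, this composite takes only terminal values, and so preserves limits. Yet it sends $a$ to the constant diagram at $1$ and sends $\lim a$ to $z$. So the distinguished projections fail to reflect tightness.

\smallskip
\emph{\textup{(4)} implies that $W^\circ$ is rigged.} Put $V:=W^\circ$, and let $q\colon X\fib V$ be a resolution, with pointwise right adjoints $r$. Choose an object $j_0$ of $J$. Let $\C$ contain the mapping spaces of all $X(d)$ and $W(d)$, and be closed under $J$-shaped limits and under powers by the spaces $\Map_J(j,j_0)$. By Lemmas~\ref{lem:dual} and~\ref{lem:glim}, the latter applied to both $J$ and $\Idem$, the diagram $\gl A{q^{**}}$ lies in $\JLim^\natural$.

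As $W$ is tightly dominated, $i^{**}\colon V^{**}\to W^{**}$ is a pointwise equivalence. So there is a cone $\beta\colon W\to V^{**}$ with $i^{**}\beta\cong\iota$. By naturality of $\iota$, it satisfies $\beta i\cong\iota$. Let $\gamma\colon J\to\{W,V^{**}\}$ be the right Kan extension of $\beta$ along $j_0\colon\Delta^0\to J$, so that
\[\gamma_j=\beta^{\Map_J(j,j_0)}.\]
This exists by Lemma~\ref{lem:dual}(3). Its limit is $\beta$ by transitivity of Kan extensions, and all projections preserve this limit. Lemma~\ref{lem:key} now gives a $\tau$-universal cone $\alpha\colon W\to X^{**}$ with $q^{**}\alpha\cong\beta$.

The cone $\alpha i\colon V\to X^{**}$ is $\tau$-universal, and $q^{**}\alpha i\cong\iota$. For a tight vertex $x$ of $V$, the universal elements $\alpha i(x)$ and $\iota rx$ lie over isomorphic objects, and so are isomorphic. As $V$ is tightly generated and $\iota$ is fully faithful, Lemma~\ref{lem:detect} gives a cone $s\colon V\to X$ with $\iota s\cong\alpha i$. Then $s(x)\cong rx$ at tight vertices, and $qs\cong\id$. So $V$ is rigged by Lemma~\ref{lem:crit}.

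\smallskip
\emph{\textup{(5)} implies \textup{(4)}.} Let $F$ be a diagram in $\JLim^\natural$. We know that $W^\circ$ satisfies (4), and $i$ maps its tight vertices onto those of $W$. So it suffices to show that $\{W,F\}\to\{W^\circ,F\}$ is an equivalence. Take $\C$ large enough for $F$, and choose a flexible replacement $Z\to F^*$ in $[\D^\op,\sSet]$. The composite $F\to F^{**}\to Z^*$ is pointwise fully faithful. Its essential image is closed under retracts, as each $F(d)$ is idempotent complete. We have $\{W,Z^*\}\cong\{Z,W^*\}$ naturally in $W$, and $i^*$ is a pointwise equivalence. So $\{W,Z^*\}\to\{W^\circ,Z^*\}$ is an equivalence. By Lemma~\ref{lem:detect}, a cone on $W$ lands in the essential image of $F$ exactly when its restriction does. This proves the claim.

\smallskip
\emph{\textup{(3)} implies \textup{(1)} when $J=\partial\Delta^1$.} We already know that $W$ is tightly dominated. Let $q\colon X\fib W$ be a resolution, and take $\C$ large enough and closed under finite products. Let $E^\times\subset E^{**}$ be the full sub-category of objects isomorphic to finite products of objects $\iota e$. This is a replete simplicial subfunctor of $(-)^{**}$. So $q^\times$ is a diagram in $\Lali(\qCat)$, and $X^\times$ and $W^\times$ are diagrams in $\JLim(\qCat)$. Apply Lemma~\ref{lem:key} to the pair $\gamma=(\iota,1)$ in $\{W,W^\times\}$. We obtain a $\tau$-universal cone $\alpha\colon W\to X^\times$ with $q^\times\alpha\cong\iota$.

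As above, $\alpha$ sends tight vertices into the essential image of $\iota$. Hence every $\alpha(w)$ is a retract of some $\iota e$. It is also a product $\iota e_1\times\dots\times\iota e_n$. Evaluating at a constant functor shows that $P^n$ is a retract of $P$ for every finite set $P$. Taking $P$ with zero and with two elements forces $n=1$. So $\alpha\cong\iota s$ for a cone $s\colon W\to X$, and Lemma~\ref{lem:crit} applies.
\end{proof}

Theorems~\ref{thm:Lali}, \ref{thm:transfer}, \ref{thm:Cart} and~\ref{thm:JLim} together prove Theorem~\ref{A}.

\section{Limits beyond \texorpdfstring{$\Lali(\K)$}{Lali(K)}}\label{sec:not}

We now exhibit two sources of limits which exist for a particular structure but not for lalis: terminal objects and split idempotents. We then show that pullbacks along Cartesian fibrations are not a third.

\subsection{Terminal objects}

The proof of Theorem~\ref{thm:JLim} needed an object of $J$. For the empty shape the answer is different. Write $W^\flat$ for the weight $W$ with no tight vertices.

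\begin{defi}\label{def:weak}
A flexible enhanced weight $W$ is \emph{weakly rigged} if it is tightly dominated and there are
\begin{itemize}
\item a cellular weight $X$ and a tight map $t\colon W\to X$,
\item a cellular extension $W^\flat\sqcup X\to Y$, and
\item a natural map $H\colon W\times\Delta^1\to Y$ which restricts to the inclusion at $0$ and to $t$ at $1$.
\end{itemize}
\end{defi}

\begin{theorem}\label{thm:terminal}
For a flexible enhanced weight $W$, the following are equivalent.
\begin{enumerate}
\item $W$ is weakly rigged.
\item $W$ lifts to $\ELim(\K)$ for every $\K$.
\item $\ELim(\qCat)$ admits $W$-weighted limits.
\end{enumerate}
\end{theorem}

\begin{proof}
The last two statements are equivalent by Lemma~\ref{lem:allK}. We regard a quasi-category with a terminal object as a lali over $\Delta^0$, so that universal means terminal.

Assume (1). Let $F$ be a diagram in $\ELim(\qCat)$ and put $L:=\{W,F\}$. By Lemma~\ref{lem:cell}, there is a $\tau$-universal cone $\theta\colon X\to F$. The powers $F^L$ also form a diagram in $\ELim(\qCat)$. Evaluation $W\to F^L$ and the composite $X\to F\to F^L$ of $\theta$ with the diagonal give a $\tau$-universal cone on $W^\flat\sqcup X$. By Lemma~\ref{lem:cell}, it extends to $Y$. Composing with $H$ and transposing, we obtain a natural transformation $\eta$ from $\id_L$ to the constant functor at $\omega:=\theta t$.

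The cone $\omega$ is $\tau$-universal, so $\eta_\omega$ is invertible by Lemma~\ref{lem:detect}. By naturality, composition with $\eta_\omega$ on $\Map(\alpha,\omega)$ is homotopic to the constant map at $\eta_\alpha$. So this space is contractible, and $\omega$ is terminal. By Lemma~\ref{lem:detect} again, $\eta_\alpha$ is invertible for every $\tau$-universal $\alpha$. Thus the terminal objects of $L$ are exactly the $\tau$-universal cones, which gives (3).

Assume (3). Then $W$ is tightly dominated, since otherwise the functor $z\colon\Delta^0\to\{W,G\}$ from Lemma~\ref{lem:undominated} would contradict the reflection of tightness. Let $X\fib\Delta^0$ be a resolution of the terminal diagram, and obtain $Y$ by applying Lemma~\ref{lem:res} to $W^\flat\sqcup X\to\Delta^0$. Both $X$ and $Y$ are diagrams in $\ELim(\qCat)$. A terminal object $t$ of $\{W,X\}$ is $\tau$-universal, hence a tight map. It therefore remains $\tau$-universal as a cone in $Y$. Its arrow to the terminal object of $\{W,Y\}$ is invertible at tight vertices, so $t$ is terminal in $\{W,Y\}$. An arrow from the inclusion $W\to Y$ to $t$ is the required $H$.
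\end{proof}

Every rigged weight is weakly rigged, by Theorems~\ref{thm:transfer} and~\ref{thm:terminal}. The following example separates the three classes, and completes the proof of Theorem~\ref{B}.

\begin{example}\label{eg:inverted}
Let $\D$ consist of one loose arrow $c\rightsquigarrow d$. Let $W$ send it to the inclusion $\Delta^1\subset\I$, with the two vertices of $W(c)$ tight. This weight is flexible and tightly generated. For a functor $f\colon E\to E'$, its limit is equivalent to the full sub-category of $E^{\Delta^1}$ on the arrows that $f$ inverts. The distinguished projections are the domain and codomain.

If $E$ has a terminal object, this sub-category contains the terminal objects of $E^{\Delta^1}$. So $W$ is weakly rigged. Now let $f$ be $\max\colon\Delta^1\times\Delta^1\to\Delta^1$. It inverts the arrow $(0,1)\to(1,1)$ and the identity of $(1,0)$. It does not invert their product $(0,0)\to(1,0)$. So $W$ does not lift for binary products, and is not rigged. By Theorem~\ref{thm:JLim}, it lifts to $\JLim(\qCat)$ only when $J$ is empty or absolute.

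On the same $\D$, the weight $\D(c,-)$ with both vertices tight is flexible and tightly generated. It is not weakly rigged, since a functor need not preserve terminal objects.
\end{example}

\subsection{Split idempotents}

Let $J=\mathbb N^\op$, which is neither empty nor absolute. A quasi-category with limits of towers is idempotent complete \cite[Section 8.5.4]{Ker}. So statements (2)--(5) of Theorem~\ref{thm:JLim} are equivalent for this $J$. They do not imply (1).

\begin{example}\label{eg:idem}
Let $\D$ have two objects $c$ and $d$, with $\D(c,d)=\Idem$ and no other non-identity arrows. Only the identities are tight. Let $W(c)=\Delta^0$, with its vertex tight, and let $W(d)=\Ret$, with no tight vertex. The action is the inclusion $\Idem\subset\Ret$. Then $W$ is flexible and tightly dominated, and $W^\circ$ is equivalent to the cellular weight $\D(c,-)$. So $W$ lifts for limits of towers.

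The limit $\{W,F\}$ consists of the objects of $F(c)$ together with a splitting of the induced idempotent in $F(d)$. Take $F(c)=\Delta^1$ and $F(d)=(\Idem^\triangleleft)^\triangleright$, with the action $\Delta^1\times\Idem\to\Idem^\triangleleft$ which collapses $\{0\}\times\Idem$ to the cone point. Both categories have terminal objects. The idempotent splits at $0$ but not at $1$, so the image of the distinguished projection misses the terminal object. Hence $W$ is not weakly rigged, and in particular not rigged.
\end{example}

\subsection{Pullbacks along Cartesian fibrations}

We write an object $A$ of $\K^{\fib}$ as $A\colon A_1\fib A_0$. The following criterion contains Theorem~\ref{C}.

\begin{theorem}\label{thm:pullback}
Let $G\colon B\fib C$ be an isofibration of $\K^{\fib}$ between lali-isofibrations. The following are equivalent.
\begin{enumerate}
\item For every loose $0$-arrow $A\rightsquigarrow C$ of $\Lali(\K)$, the pullback $P=A\times_CB$ is a lali.
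\item The comparison map $\widehat G\colon B_1\fib C_1\times_{C_0}B_0$ is a lali.
\end{enumerate}
In that case the projection $P\to A$ is tight. Both conditions hold if $G$ is tight and is a Cartesian fibration of $\K^{\fib}$.
\end{theorem}

\begin{proof}
The map $\widehat G$ is the pullback of $G$ along the square $(\id,C)\colon\id_{C_1}\rightsquigarrow C$. So (1) implies (2). Conversely, $P$ is the composite
\[A_1\times_{C_1}B_1\fib A_1\times_{C_0}B_0\fib A_0\times_{C_0}B_0\]
of a pullback of $\widehat G$ and a pullback of $A$. In a pullback of an isofibration of quasi-categories, a vertex with universal image is universal, directly from the lifting property. By Proposition~\ref{pro:BL} and Lemma~\ref{lem:rep}, a pullback of a lali is therefore a lali, and the pullback square is tight. So $P$ is a composite of lalis, and hence a lali. Its first factor takes the universal elements for $P$ to universal elements for the second factor. Thus $P\to A$ is tight.

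Now let $G$ be a tight Cartesian fibration. Then $B^{\Delta^1}\fib C\downarrow G$ has a right adjoint section in $\K^{\fib}$. Taking its two components shows that $G_1$ and $G_0$ are Cartesian fibrations, and that $B$ takes $G_1$-Cartesian transformations to $G_0$-Cartesian ones \cite[Theorems 5.2.8 and 5.3.4]{RV22}.

Suppose first that $\K=\qCat$, and let $(c,b_0)$ be a vertex of $C_1\times_{C_0}B_0$. Choose a universal element $b'\in B_1$ over $b_0$. Since $G$ is tight, $G_1b'$ is universal, so there is an arrow $c\to G_1b'$ over the identity. Let $\phi\colon b\to b'$ be a Cartesian lift of it. Then $B\phi$ is Cartesian over an identity, and so is invertible. Hence $\widehat Gb\cong(c,b_0)$. For every $y\in B_1$, we have equivalences with homotopy pullbacks
\begin{align*}
\Map(y,b)&\simeq\Map(G_1y,c)\times_{\Map(G_1y,G_1b')}\Map(y,b')\\
&\simeq\Map(G_1y,c)\times_{\Map(CG_1y,G_0b_0)}\Map(By,b_0).
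\end{align*}
The first holds because $\phi$ is Cartesian, and the second because $b'$ and $G_1b'$ are universal. So $b$ is universal for $\widehat G$. As $\widehat G$ is an isofibration, it is a lali.

For general $\K$, apply this construction to each $\K(Y,G)$. The universality of $b'$, the Cartesianness of $\phi$ and the invertibility of $B\phi$ are stable under precomposition. So Lemma~\ref{lem:rep} gives (2).
\end{proof}

\begin{rk}
The invertibility of $B\phi$ is the step left open in \cite[Section 5.1]{Ko}. We do not claim that $P\to A$ reflects tightness. When $C$ is terminal, it is the projection $A\times B\to A$, which in general does not. This example applies equally to $\La(\K)$ and $\JLim(\K)$, so the reflection clauses in \cite[Section 5]{Ko} need a further hypothesis on the fibration.
\end{rk}

\end{document}
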